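# Green's $\mathcal J$-relation on tropical matrices of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Kambites classified the $\mathcal J$-classes of $2\times2$ tropical matrices and showed that each is a single $\mathcal D$-class. In higher dimensions $\mathcal D\ne\mathcal J$. We give a complete invariant for $\mathcal J$ in every dimension, with $-\infty$ entries allowed, and list the members of each class. We determine exactly which $\mathcal J$-classes are single $\mathcal D$-classes, and show that all others contain continuum many. We also classify the regular $\mathcal J$-classes by decorated finite posets, and prove that $\mathcal J$-equivalence is NP-complete even when one matrix is fixed.

## 1. Introduction

### 1.1 Previous results

Let $\mathbb T$ be the tropical semiring. Johnson and Kambites [4, Theorem 3.7] proved that in $M_2(\mathbb T)$ the relations $\mathcal D$ and $\mathcal J$ coincide, and that the isometry type of the projective column space is a complete invariant. For general $n$, the best previous results we know of are the following.

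* Two matrices are $\mathcal D$-related exactly when their column spaces are isomorphic (Hollings and Kambites [3]). Regular $\mathcal D$-classes were studied further by Yang [8].
* $M_3(\mathbb T)$ has a $\mathcal J$-class containing infinitely many $\mathcal D$-classes (Izhakian and Margolis, reported in [5]).
* Over the semiring completed by $+\infty$, we have $A\le_{\mathcal J}B$ exactly when the row space of $A$ embeds in an image of the row space of $B$. Moreover $\mathcal D=\mathcal J$ for matrices with no $-\infty$ entries (Johnson and Kambites [5]).

The description of subgroups in [4] has been extended to all $n$; see Shitov [6] and Aird [1]. The classification of $\mathcal J$-classes has remained incomplete: the results above give neither a complete invariant for $\mathcal J$ nor a criterion for a $\mathcal J$-class to be a $\mathcal D$-class. We supply both.

### 1.2 Conventions

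Except in the proof of Theorem E we exponentiate. Thus $\mathbb T=[0,\infty)$, with $\oplus=\max$ and ordinary multiplication, and $0$ plays the role of $-\infty$. We write $C(A)$ for the column space of $A$, $\|A\|$ for its largest entry, and $e_{ij}$ for a matrix unit.

Matrices may be rectangular. We write $A\le_{\mathcal J}B$ if $A=PBQ$ for some $P,Q$, and $\mathcal J$ for the associated equivalence. The relations $\mathcal R$ and $\mathcal L$ mean equality of column spaces and of row spaces, and $\mathcal D=\mathcal R\circ\mathcal L$. On $M_n(\mathbb T)$ these are the usual Green's relations. Zero matrices form a class of their own and are ignored in proofs.

A row or column is *dependent* if it is a linear combination of the others. A matrix is *reduced* if it has no dependent row or column. Two matrices are *monomially equivalent* if they differ by permutations and positive scalings of rows and columns. We use the following standard facts (see [2, 3]).

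* Column spaces are topologically closed.
* Adding or deleting dependent rows or columns, including zero ones, preserves the $\mathcal D$-class.
* Each column $z$ of a reduced matrix $A$ is *extremal*: if $z=x_1\oplus\dots\oplus x_k$ with all $x_i\in C(A)$, then $z=x_i$ for some $i$.
* Reduced matrices are $\mathcal D$-related if and only if they are monomially equivalent.

### 1.3 The core

Let $L$ be a finite lattice. An *$L$-labelled matrix* $A$ has a label $r_i\in L$ on each row and a label $c_j\in L$ on each column, such that
$$A_{ij}\neq0\ \Longrightarrow\ c_j\not\le r_i .$$
It is *full* if the converse implication holds, and every element of $L$ is both a join of column labels and a meet of row labels.

Every matrix has a *canonical* full labelling, given by the classical correspondence between Boolean matrices and lattices. Let $L(A)$ be the lattice of supports of vectors in $C(A)$. Let $c_j$ be the support of column $j$, and let $r_i$ be the largest member of $L(A)$ not containing $i$.

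A left multiplier $P$ is *admissible* if $P_{ia}\ne0$ implies $r_i\le r_a$. A right multiplier $Q$ is *admissible* if $Q_{bj}\ne0$ implies $c_b\le c_j$. For $L$-labelled matrices, write $A\preceq B$ if $A=PBQ$ with $P,Q$ admissible. This is a preorder, and we write $\approx$ for the associated equivalence.

For $S\subseteq L$, the *$S$-type* of row $i$ is $\{s\in S:s\not\le r_i\}$, and the $S$-type of column $j$ is $\{s\in S:c_j\le s\}$. The *truncation* $A^{[S]}$ is obtained by replacing with $0$ every entry whose row and column have different $S$-types. We abbreviate $A^{[\{s\}]}$ to $A^{[s]}$. A nonzero entry $A_{ij}$ survives in $A^{[s]}$ exactly when
$$c_j\le s\quad\text{or}\quad s\le r_i. \tag{1}$$
In other words, $s$ puts $A$ in block triangular form, and $A^{[s]}$ is the block diagonal part.

For full $A$, call $s$ a *cut* if $A\preceq A^{[s]}$, and let $K(A)$ be the set of cuts. A column $j$ of a labelled matrix is *redundant* if it is a combination of other columns $b$ with $c_b\le c_j$. A row $i$ is redundant if it is a combination of other rows $a$ with $r_i\le r_a$. Zero rows and columns count as redundant.

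**Definition.** The *core* of $A$ is the $L(A)$-labelled matrix obtained from $A^{[K(A)]}$ by deleting redundant rows and columns, one at a time, until none remain. Two cores are *isomorphic* if, after identifying their lattices by some isomorphism, they differ by label-preserving permutations and positive scalings of rows and columns.

A core $G$ is block diagonal, with one *block* for each $K(A)$-type that occurs. We shall see that the blocks are the connected components of the bipartite graph of nonzero entries of $G$.

A *row link* is a pair $(i,a)$ of rows in different blocks with $r_i\le r_a$; its *link matrix* is $e_{ia}G$. A *column link* is a pair $(b,j)$ of columns in different blocks with $c_b\le c_j$; its link matrix is $Ge_{bj}$. The *link graph* $\Delta$ has the blocks as vertices. It has one edge for each proportionality class of link matrices, joining the two blocks concerned. Two parallel edges count as a cycle.

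### 1.4 New results

**Theorem A.** *The core is well defined up to isomorphism. Two tropical matrices are $\mathcal J$-related if and only if their cores are isomorphic.*

Proposition 7 below lists all matrices with a given core.

Recall that $A$ is *right stable* if $AX\,\mathcal J\,A$ implies $AX\,\mathcal R\,A$. Left stability is dual.

**Theorem B.** *Let $A\in M_n(\mathbb T)$ have a core of size $p\times q$. Its $\mathcal J$-class in $M_n(\mathbb T)$ is a single $\mathcal D$-class if and only if either $\min(p,q)\le2$ or all of the following hold:*

*(a) $\Delta$ is a forest;*

*(b) $q=n$ or there are no column links;*

*(c) $p=n$ or there are no row links.*

*Otherwise the class contains $2^{\aleph_0}$ $\mathcal D$-classes. Moreover, $A$ is right stable if and only if there are no column links, and left stable if and only if there are no row links.*

A positive matrix has one block and no links, so Theorem B contains the theorem of [5] that $\mathcal D=\mathcal J$ in the absence of $-\infty$ entries.

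Call an idempotent $E$ *normal* if $E_{ii}=1$ for all $i$ and $E_{ij}E_{ji}<1$ for $i\ne j$. A *decorated poset* is a finite poset in which each element carries a positive normal idempotent, taken up to monomial equivalence. Its *size* is the sum of the orders of these idempotents.

**Theorem C.** *The $\mathcal J$-classes of $M_n(\mathbb T)$ that contain a regular element are in bijection with the isomorphism classes of decorated posets of size at most $n$.*

Let $T_h$ be the $h\times h$ matrix with ones on and above the diagonal and zeros below it.

**Theorem D.** *The $\mathcal J$-classes of $M_3(\mathbb T)$ that are not $\mathcal D$-classes are exactly those of*
$$T_3,\qquad E_d=\begin{pmatrix}1&1&1\\0&1&d\\0&d&1\end{pmatrix},\qquad E_d^{\mathsf T}\qquad(0<d<1).$$
*These classes are pairwise distinct.*

**Theorem E.** *For max-plus matrices with entries in $\mathbb Z\cup\{-\infty\}$, deciding $\mathcal J$-equivalence is NP-complete. This remains true when one of the two matrices is $T_9$, padded with zero rows and columns.*

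## 2. Labels and truncation

Admissible multipliers are closed under products and limits. If $B$ is labelled and $P,Q$ are admissible, then $PBQ$ is labelled. All our definitions are symmetric under transposition together with reversal of the order of $L$.

For a full $L$-labelled matrix $A$, the map
$$\sigma(s)=\{i:s\not\le r_i\}$$
is injective, preserves joins, and sends $c_j$ to the support of column $j$. It is therefore an isomorphism $L\to L(A)$ carrying the given labels to the canonical ones. In particular, two full $L$-labellings of a matrix differ by an automorphism of $L$.

**Lemma 1.**

1. *If $A=PBQ$, then $|L(A)|\le|L(B)|$. If equality holds and $B$ has a full $L$-labelling, then $A$ has a full $L$-labelling making $P,Q$ admissible.*
2. *If $A$ is full and $A=PAQ$, then $P^k,Q^k$ are admissible for some $k\ge1$.*
3. *$A\,\mathcal J\,B$ if and only if $A\approx B$ for some full labellings by a common lattice.*

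*Proof.* (1) Give $B$ a full $L$-labelling, and label $A$ by
$$c_j=\bigvee\{c_b:Q_{bj}\ne0\},\qquad r_i=\bigwedge\{r_a:P_{ia}\ne0\}.$$
Then $P,Q$ are admissible, and $A_{ij}\ne0$ if and only if $c_j\not\le r_i$. The map $\sigma$ sends the set of joins of column labels of $A$ onto $L(A)$, which gives the inequality.

If equality holds, then every element of $L$ is such a join and $\sigma$ is injective. Since $s$ and $\bigwedge\{r_i:s\le r_i\}$ have the same image under $\sigma$, they are equal. So $A$ is full.

(2) By (1) there is an automorphism $\alpha$ of $L$ such that $P_{ia}\ne0$ implies $\alpha(r_i)\le r_a$, and $Q_{bj}\ne0$ implies $c_b\le\alpha(c_j)$. Take $k$ to be the order of $\alpha$.

(3) Suppose $A=PBQ$ and $B=P'AQ'$. By (1), choose full labellings making $P,Q$ admissible. Again by (1), $P',Q'$ become admissible when some automorphism $\alpha$ is applied to the labels of $B$. If $\alpha$ has order $k$, then both multipliers in
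$$B=\big((P'P)^{k-1}P'\big)\,A\,\big(Q'(QQ')^{k-1}\big)$$
are admissible for the original labels. The converse is clear. ∎

We truncate admissible multipliers in the same way as labelled matrices, keeping the entries whose two indices have equal type. For each of these three kinds of matrix, $X_{xy}\ne0$ implies that the type of $x$ contains the type of $y$. Hence
$$(PBQ)^{[S]}=P^{[S]}B^{[S]}Q^{[S]}. \tag{2}$$
So truncation preserves $\preceq$. Also $(B^{[S]})^{[S']}=B^{[S\cup S']}$.

**Lemma 2 (absorption).** *If $A$ is full, $B$ is labelled, and $A\preceq B^{[S]}$, then $A\preceq B$.*

*Proof.* Write $A=PB^{[S]}Q$ with $P,Q$ admissible. Let $h(x)$ be the cardinality of the $S$-type of $x$. For $0<\varepsilon<1$, multiply row $a$ of $B$ by $\varepsilon^{h(a)}$ and column $b$ by $\varepsilon^{-h(b)}$. The resulting matrix $B_\varepsilon\approx B$ satisfies $B^{[S]}\le B_\varepsilon\le B^{[S]}\oplus\varepsilon B$ entrywise. Thus
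$$A\le PB_\varepsilon Q\le A\oplus\varepsilon PBQ .$$
Since $A$ is full, its support contains that of $PBQ$. So $PB_\varepsilon Q=A$ for small $\varepsilon$. ∎

**Lemma 3.** *For full $A$, we have $A\preceq A^{[S]}$ if and only if $S\subseteq K(A)$. If $A,B$ are full and $A\approx B$, then $K(A)=K(B)$.*

*Proof.* If $A\preceq A^{[S]}$ and $s\in S$, apply Lemma 2 with $B=A^{[s]}$ to see that $s$ is a cut.

Conversely, suppose $A\preceq A^{[S]}$ and $A\preceq A^{[s]}$. Truncating the second relation gives $A^{[S]}\preceq A^{[S\cup\{s\}]}$, so $A\preceq A^{[S\cup\{s\}]}$. Now use induction on $|S|$.

Finally, if $A\approx B$ and $s\in K(A)$, then $B\preceq A\preceq A^{[s]}\preceq B^{[s]}$. ∎

## 3. Rigidity of the core

In Sections 3–5, $A$ is full, $K=K(A)$, and "type" means $K$-type. We fix a core $G$ of $A$, of size $p\times q$. Deleting a redundant row or column preserves $\approx$, so
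$$A\preceq A^{[K]}\approx G. \tag{3}$$
Write $G_F$ for the block of type $F$. It is a submatrix of $A$ with no zero row or column.

The proof of $\mathcal D=\mathcal J$ in [5] rests on compactness of the projective row space in the Hilbert metric. This generally fails when there are zero entries. The next lemma recovers a compactness property once all cuts have been made.

**Lemma 4.** *For each block $H=G_F$ there is a constant $\kappa$ such that $\|P\|\,\|Q\|\le\kappa$ whenever $H=PHQ$ with $P,Q$ admissible.*

*Proof.* Suppose not. After rescaling and passing to a subsequence, we have admissible factorisations $H=P_kHQ_k$ with $\|P_k\|=1$, $P_k\to P$ and $\|Q_k\|\to\infty$. Let $I_0$ be the set of rows $a$ of $H$ such that column $a$ of $P$ is zero. Since $\|P\|=1$, some row lies outside $I_0$. Let $J_0$ be the set of columns of $H$ supported in $I_0$.

If $b\notin J_0$, then $P_{ia}H_{ab}>0$ for some $i,a$. The inequalities
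$$(P_k)_{ia}H_{ab}(Q_k)_{bj}\le H_{ij}$$
show that row $b$ of $Q_k$ stays bounded. Hence $J_0\ne\emptyset$. It also follows that the terms $(P_k)_{ia}H_{ab}(Q_k)_{bj}$ with $a\in I_0$ and $b\notin J_0$ tend to zero. Call these positions $(a,b)$ *negligible*. For large $k$ we have $H=P_kH'Q_k$ for every $H'$ obtained from $H$ by putting zeros in some negligible positions.

Define
$$s=\bigvee(K\setminus F)\ \vee\ \bigvee_{b\in J_0}c_b .$$
We use (1) to check that every nonzero entry $G_{ab}$ in a non-negligible position survives in $G^{[s]}$. Let $F'$ be the type of its block.

* If $F'=F$ and $b\in J_0$, then $c_b\le s$.
* If $F'=F$ and $a\notin I_0$, then $H_{ab'}=0$ for all $b'\in J_0$. Fullness of $A$ gives $c_{b'}\le r_a$. Every element of $K\setminus F$ is also below $r_a$, so $s\le r_a$.
* If there is $t\in F'\setminus F$, then $c_b\le t\le s$.
* If $F'\subsetneq F$, choose $t\in F\setminus F'$. Then $c_{b'}\le t\le r_a$ for all $b'\in J_0$. Every element of $K\setminus F$ is also below $r_a$, so $s\le r_a$.

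Using $P_k,Q_k$ on the block $H$ and identities elsewhere, we obtain $G\preceq G^{[s]}$. By (3) and (2),
$$A\preceq G\preceq G^{[s]}\preceq A^{[K\cup\{s\}]},$$
so $s\in K$ by Lemma 3. A column $b\in J_0$ has type $F$ and satisfies $c_b\le s$, so $s\in F$. A row $a\notin I_0$ of $H$ has type $F$ and satisfies $s\le r_a$, so $s\notin F$. This is a contradiction. ∎

In particular, **each block is connected**. Otherwise we could multiply the rows of one component by $\varepsilon$ and its columns by $\varepsilon^{-1}$, contradicting Lemma 4.

Call a multiplier $X$ *type-preserving* if it is admissible and $X=X^{[K]}$.

**Lemma 5.** *If $G=XGY$ with $X,Y$ type-preserving, then there are type-preserving $X',Y'$ with $X'XG=G=GYY'$.*

*Proof.* We may work in a single block $H$. Since $H=X^kHY^k$, Lemma 4 gives
$$1\le\|X^k\|\,\|Y^k\|\le\kappa\qquad(k\ge1).$$
By submultiplicativity, $\rho(X)=\lim\|X^k\|^{1/k}$ exists and equals $\inf_k\|X^k\|^{1/k}$. The bounds give $\rho(X)\rho(Y)=1$. After reciprocal rescaling of $X$ and $Y$, we may assume $\rho(X)=\rho(Y)=1$. Then all $\|X^k\|$ and $\|Y^k\|$ lie in $[1,\kappa]$.

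Choose $k_1<k_2<\cdots$ with $X^{k_m}\to X_\infty$ and $Y^{k_m}\to Y_\infty$. Then $H=X_\infty HY_\infty$. Let $X'$ be a limit point of the sequence $X^{k_{m+1}-k_m-1}$. It is admissible and satisfies $X'XX_\infty=X_\infty$, so $X'XH=H$. The construction of $Y'$ is dual. ∎

We need a labelled version of the uniqueness of tropical bases [2].

**Lemma 6.** *Let $Z,H$ be labelled matrices with no redundant columns. Suppose $Z=HQ_1$ and $H=ZQ_2$ with $Q_1,Q_2$ admissible. Then $Z$ and $H$ differ by a label-preserving permutation and scaling of columns.*

*Proof.* Put $W=Q_2Q_1$, so the columns of $Z$ satisfy $z_j=\bigoplus_k z_kW_{kj}$. Since $z_j\neq0$, we have $W_{jj}\le1$. If $W_{jj}<1$, the term $k=j$ could be omitted, and $z_j$ would be redundant. So $(Q_2)_{jb}(Q_1)_{bj}=1$ for some $b$. Then $c_j=c_b$ and
$$z_j\ge h_b(Q_1)_{bj}\ge z_j(Q_2)_{jb}(Q_1)_{bj}=z_j .$$
Thus each column of $Z$ is proportional to a column of $H$ with the same label, and symmetrically. Neither matrix has two proportional columns with the same label, so this correspondence is a bijection. ∎

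**Proof of Theorem A.** Suppose $A\,\mathcal J\,B$. By Lemmas 1 and 3 we may assume that $A\approx B$ are full and $K(B)=K$. If $H$ is a core of $B$, then
$$G\approx A^{[K]}\approx B^{[K]}\approx H .$$
Write $G=PHQ$ and $H=P'GQ'$. By (2), all four multipliers may be taken type-preserving. Apply Lemma 5 to $X=PP'$ and $Y=Q'Q$, and put $Z=P'G$. Then
$$Z=P'G,\qquad G=X'PZ,\qquad H=ZQ',\qquad Z=HQY' .$$
A redundant column of $Z$ would give one of $G$, and a redundant row of $Z$ would give one of $H$. So $Z$ has neither. Lemma 6 applied to $Z,H$, and its dual applied to $Z,G$, show that $G$ and $H$ are isomorphic by an isomorphism that is the identity on $L$. The case $B=A$ shows that the core is well defined.

Conversely, suppose the cores are isomorphic, and identify the lattices accordingly. Then $A\preceq G\approx H\approx B^{[K(B)]}$, so $A\preceq B$ by Lemma 2. Symmetrically $B\preceq A$. ∎

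## 4. The members of a $\mathcal J$-class

A *completion* of $G$ is a full $L$-labelled matrix of the form
$$\begin{pmatrix}I\oplus N\\ U\end{pmatrix}G\,\begin{pmatrix}I\oplus M& V\end{pmatrix}. \tag{4}$$
Here the first $p$ rows and $q$ columns carry the labels of $G$. The matrix $N$ is supported on row links and $M$ on column links. The possibly empty matrices $U,V$ are admissible.

**Proposition 7.** *A matrix is $\mathcal J$-related to $A$ if and only if it is monomially equivalent to a completion of $G$.*

*Proof.* Let $B$ be a completion. Then $B\preceq G\approx A^{[K]}$. By (2), $G$ is the upper left corner of $B^{[K]}$, so also $A\preceq G\preceq B^{[K]}$. Lemma 2 gives $A\approx B$.

Conversely, let $B$ be full with $B\approx A$. By the proof of Theorem A, we can permute and scale $B$ so that $G$ is the upper left corner of $B^{[K]}$. Since $B\preceq G$, there is an admissible factorisation
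$$B=\begin{pmatrix}X\oplus N_0\\ U_0\end{pmatrix}G\,\begin{pmatrix}Y\oplus M_0& V_0\end{pmatrix},$$
with $X,Y$ type-preserving and $N_0,M_0$ supported on links. Truncation gives $XGY=G$. With $X',Y'$ as in Lemma 5, we obtain
$$XG=GY',\qquad GY=X'G,\qquad G=X'GY' .$$
Expanding the products now shows that $B$ equals (4) with $N=N_0X'$, $U=U_0X'$, $M=Y'M_0$ and $V=Y'V_0$. ∎

Put $B(N,M)=(I\oplus N)G(I\oplus M)$. We record two consequences.

**(F1)** *The upper left corner $B(N,M)$ of a completion is a completion. It remains one if $N,M$ are replaced by link-supported matrices with equal or larger supports.*

For the first assertion, we need only check that the labels of $G$ generate $L$. Suppose $s\not\le t$. By fullness there is an entry $A_{ij}\ne0$ with $c_j\le s$ and $t\le r_i$. Since $A\preceq G$, there is an entry $G_{ab}\ne0$ with $c_b\le s$ and $t\le r_a$. Then $c_b\not\le t$ and $s\not\le r_a$. So every element of $L$ is the join of the column labels of $G$ below it, and dually.

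For the second assertion, the support of $B(N,M)$ cannot shrink, and it is already the largest that the labels allow.

In particular, $B(N,M)$ is a completion whenever $N,M$ are positive on all links.

**(F2)** *Every matrix $\mathcal J$-related to $A$ has at least $p$ rows and $q$ columns. Hence one with exactly $p$ rows has no dependent row, and one of size $p\times q$ is reduced.*

## 5. Proof of Theorem B

### 5.1 Small cores

Suppose $\min(p,q)\le2$. By Proposition 7, each member of the class has the form $B=XY$ with inner dimension $2$. All columns of $Y$ are combinations of at most two of them, namely those of extreme slope. The same therefore holds for the columns of $B$, and dually for its rows. So $B$ is $\mathcal D$-related to a $2\times2$ matrix. Since $\mathcal D=\mathcal J$ in $M_2(\mathbb T)$ [4], the class is a single $\mathcal D$-class.

### 5.2 Conditions (a)–(c) suffice

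Consider an $n\times n$ completion (4). If $q<n$, then $M=0$ by (b), so the last $n-q$ columns are combinations of the first $q$. The dual statement holds for rows. The completion is therefore $\mathcal D$-related to its corner
$$B(N,M)=G\oplus NG\oplus GM\oplus NGM .$$
We show that any two completions of this form differ by diagonal scalings.

Fix a link matrix $W_e$ for each edge $e$ of $\Delta$. We can write
$$NG=\bigoplus_e\mu_eW_e,\qquad GM=\bigoplus_e\nu_eW_e .$$
Here $\mu_e=0$ unless $e$ arises from a row link, and $\nu_e=0$ unless $e$ arises from a column link. Put $\lambda_e=\mu_e\oplus\nu_e$.

The matrix $NGM$ is a sum of terms $N_{F'F''}G_{F''}M_{F''F}$ with $F'\supsetneq F''\supsetneq F$. For such a term, the edge $e=F'F''$ arises from a row link and the edge $f=F''F$ arises from a column link. Fix multiples $N^\circ,M^\circ$ of the corresponding matrix units with $W_e=N^\circ G$ and $W_f=GM^\circ$. Since $\Delta$ has no parallel edges, the term equals $\mu_e\nu_fW_{ef}$, where
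$$W_{ef}=N^\circ GM^\circ=W_eM^\circ .$$

Suppose $W_{ef}\ne0$. We claim that $e$ does not also arise from a column link $(b,j)$. If it did, column $j$ would be the only nonzero column of $W_e$. Then $W_eM^\circ\ne0$ would give a column link $(j,k)$ with $k$ of type $F$. The pair $(b,k)$ would be a column link too, producing a triangle in $\Delta$. This proves the claim, so $\mu_e=\lambda_e$. Dually $\nu_f=\lambda_f$. Consequently
$$B(N,M)=G\oplus\bigoplus_e\lambda_eW_e\oplus\bigoplus_{e,f}\lambda_e\lambda_fW_{ef}, \tag{5}$$
where the matrices $W_e$ and $W_{ef}$ do not depend on $N,M$.

Since $\Delta$ has no triangles or parallel edges, no other term of (5) occupies the block position of $W_e$. Fullness therefore forces $\lambda_e>0$. Since $\Delta$ is a forest, we can choose $d_F>0$ with $d_{F'}\lambda_e/d_F=1$ for every edge $e$ in block position $(F',F)$. Multiply the rows of type $F$ by $d_F$ and the columns of type $F$ by $d_F^{-1}$. Every coefficient in (5) becomes $1$, as required.

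### 5.3 A cycle gives continuum many classes

We use the following observation here and in §5.4. Among reduced matrices of a fixed size, each $\mathcal D$-class is a finite union of orbits under diagonal scaling. It therefore suffices to find continuum many such orbits of reduced matrices $\mathcal J$-related to $A$, of one size at most $n\times n$. These can then be padded with zeros.

Suppose $\Delta$ has a cycle. Given a positive vector $\lambda=(\lambda_e)$, choose $N,M$ so that each link representing $e$ contributes exactly $\lambda_eW_e$. Put $Z(\lambda)=\bigoplus_e\lambda_eW_e$. For $\varepsilon>0$, the matrix
$$B(\varepsilon N,\varepsilon M)=G\oplus\varepsilon Z(\lambda)\oplus\varepsilon^2NGM$$
is a reduced completion, by (F1) and (F2). Let $\lambda$ range over a compact segment of positive vectors. For one sufficiently small $\varepsilon$, this matrix always agrees with $G\oplus\varepsilon Z(\lambda)$ on the support of the latter.

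A diagonal scaling between two of these matrices fixes $G$. Since the blocks are connected, it multiplies block position $(F',F)$ by $d_{F'}/d_F$ for some constants $d_F$.

If there are parallel edges in position $(F',F)$, then the proportionality class of $Z(\lambda)_{F'F}$ is invariant under these scalings. It depends continuously on $\lambda$. It is not constant, since it can approach the class of either of the two link matrices.

If there are no parallel edges, then the product of the numbers $\lambda_e^{\pm1}$ around a cycle, with signs given by orientation, is a continuous nonconstant invariant.

In either case the invariant takes continuum many values on a suitable segment.

### 5.4 A column link and a spare column give continuum many classes

Suppose $3\le q<n$ and $(b,j)$ is a column link. Let $B=B(N,M)$ be a completion with columns $y_1,\dots,y_q$. For $t>0$ put $B_t=B(I\oplus te_{bj})$. This replaces $y_j$ by $z_t=y_j\oplus ty_b$. By (F1) and (F2), $B_t$ is a reduced completion. We have
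$$y_j\le x\le z_t,\quad x\ne z_t\quad\Longrightarrow\quad x\notin C(B_t), \tag{6}$$
because $z_t=x\oplus ty_b$ is extremal in $C(B_t)$ and is not proportional to $y_b$.

Choose $k\notin\{b,j\}$, and let $\delta_t=\max\{\delta\ge0:\delta y_k\le z_t\}$. If $y_j\oplus\delta_ty_k=z_t$ for all $t$, then dividing by $t$ gives $(\delta_t/t)y_k\to y_b$ as $t\to\infty$. This is impossible, since $y_b$ is not a multiple of $y_k$. So fix $t$ with $y_j\oplus\delta_ty_k\neq z_t$.

Let $O$ be the span of the columns $y_l$ with $l\ne j$, and consider
$$x(\tau)=y_j\oplus\tau y_b\oplus\delta y_k\qquad(0\le\tau\le t).$$
For $\delta=\delta_t$ we have $x(0)\notin C(B_t)$ by (6), and $x(t)=z_t\notin O$. Both $C(B_t)$ and $O$ are closed, so we can fix $\delta>\delta_t$ for which still $x(0)\notin C(B_t)$ and $x(t)\notin O$.

*No $x(\tau)$ is proportional to a column of $B_t$.* First, $x(\tau)\notin O$, since $x(t)=x(\tau)\oplus ty_b$. Next suppose $x(\tau)=\lambda z_t$. Then $\lambda>1$, since $\delta y_k\not\le z_t$. So $x(\tau)$ strictly exceeds $y_j\oplus\tau y_b$ throughout its support. Hence $x(\tau)=\delta y_k\in O$, a contradiction.

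Since $x(t)\in C(B_t)$, there is a least $\tau_0\in(0,t]$ with $x(\tau_0)\in C(B_t)$. For $\tau<\tau_0$, let $B'_\tau$ be $B_t$ with the column $x(\tau)$ appended. Then
$$C(B_t)\subseteq C(B'_\tau)\subseteq C(B),$$
so $B'_\tau\,\mathcal J\,A$.

*The matrix $B'_\tau$ is reduced for all $\tau<\tau_0$ sufficiently close to $\tau_0$.* No row is dependent, by (F2). The last column is not dependent, by the choice of $\tau_0$. Suppose some column $z$ of $B_t$ were dependent along a sequence $\tau\to\tau_0$. The coefficients in these dependences are bounded, because $x(\tau)\ge y_j\ne0$ and all columns are nonzero. In the limit, $z$ would be a combination of $x(\tau_0)\in C(B_t)$ and the other columns of $B_t$. By extremality it would be proportional to one of these vectors, which is impossible.

Finally, since $x(\tau_0)\ne x(0)$, there is a row $a$ with $x(\tau)_a=\tau(y_b)_a>0$ for all $\tau$ near $\tau_0$. Since $c_b<c_j$, there is a row $i$ with $(y_b)_i=0<(y_j)_i$. The cross-ratio
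$$\frac{x(\tau)_a\,(z_t)_i}{x(\tau)_i\,(z_t)_a}$$
is invariant under diagonal scaling, and is a positive constant times $\tau$. This gives continuum many orbits. Failure of (c) with $p\ge3$ is dual.

### 5.5 Stability

Right stability is a property of $\mathcal J$-classes, both in $M_n(\mathbb T)$ and among all rectangular matrices. Indeed, suppose $B$ is right stable, $B'=PBQ\,\mathcal J\,B$, and $B'X\,\mathcal J\,B'$. Then $BQX\,\mathcal J\,B$, so $BQX\,\mathcal R\,B$. Hence $BQX\,\mathcal R\,BQ$, and so $B'X\,\mathcal R\,B'$.

It therefore suffices to treat a completion $B=B(N,M)$, padded with zeros where necessary.

Suppose $(b,j)$ is a column link. Then $B_t=B(I\oplus te_{bj})\,\mathcal J\,B$. For large $t$, statement (6), whose proof does not use $3\le q<n$, gives $y_j\notin C(B_t)$. So $B$ is not right stable.

Suppose there are no column links, so that $B=(I\oplus N)G$. If $BX\,\mathcal J\,B$, write $B=PBY$ with $Y=XQ$. By Lemma 1, some $P^k,Y^k$ are admissible. As there are no column links, $Y^k$ is type-preserving. Truncation gives $G=(P^k)^{[K]}GY^k$. Lemma 5 gives $GY^kY'=G$ for some $Y'$, and hence $BY^kY'=B$. Thus $BX\,\mathcal R\,B$.

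Left stability is dual. This proves Theorem B. ∎

**Example.** For $0<d<1$, let
$$A=\begin{pmatrix}1&1&0\\0&1&d\\0&d&1\end{pmatrix}.$$
The proper nonempty supports are $\{1\}$ and $\{2,3\}$. The support $s=\{1\}$ is a cut, since $A=A^{[s]}(I\oplus e_{12})$. The support $s=\{2,3\}$ is not a cut, since rows 2 and 3 of any admissible product $PA^{[s]}Q$ are multiples of one vector. So the core has blocks of orders 1 and 2, one column link $(1,2)$, and no row link. Thus $A$ is left stable but not right stable. Its $\mathcal J$-class is one $\mathcal D$-class in $M_3(\mathbb T)$, but contains continuum many in $M_4(\mathbb T)$.

## 6. Proof of Theorem C

We first recall why every regular matrix is $\mathcal D$-related to a normal idempotent. It is $\mathcal R$-related to some idempotent $E$, and necessarily $E_{cc}\le1$ for all $c$. A nonzero entry $E_{ij}$ is the weight of arbitrarily long paths from $i$ to $j$. A long enough path repeats an interior vertex $c$, so
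$$E_{ij}\le E_{ic}E_{cc}E_{cj}\le E_{cc}E_{ij}.$$
Hence $E_{cc}=1$ and $E_{ij}=E_{ic}E_{cj}$. We may therefore delete all rows and columns whose diagonal entry is less than $1$.

If $E_{ij}E_{ji}=1$ with $i\ne j$, then rows $i,j$ are proportional, as are columns $i,j$, and we delete one of the two indices. Repeating this leaves a normal idempotent.

A normal idempotent is reduced. For if column $j$ were a combination of the others with coefficients $\lambda_b$, then some $b\ne j$ would satisfy $\lambda_bE_{jb}=1$ and $\lambda_b\le E_{bj}$, contradicting normality. Rows are dual.

Now let $E$ be normal. The relation $i\le j\iff E_{ij}\ne0$ is a preorder. Let $\Pi$ be the poset of its equivalence classes, and decorate each class $C$ with the principal submatrix $E_C$.

The lattice $L=L(E)$ is the lattice of down-sets of $\Pi$. The label $c_j$ is the down-set generated by $j$, and $r_i$ is the complement of the up-set generated by $i$. So $E$ is admissible on both sides, and $E^{[L]}$ is the block diagonal matrix with blocks $E_C$. From $I\le E^{[L]}\le E$ we get $E=EE^{[L]}E$. Hence $K(E)=L$. Each $E_C$ is normal, so $E^{[L]}$ is the core.

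Isomorphisms between lattices of down-sets correspond exactly to isomorphisms of the underlying posets. By Theorem A, two normal idempotents are therefore $\mathcal J$-related exactly when their decorated posets are isomorphic. By (F2) and padding, the class meets $M_n(\mathbb T)$ exactly when the size is at most $n$, and it then contains an $n\times n$ idempotent.

Finally, every decorated poset occurs. Let $X$ have diagonal blocks $E_C$, all-ones blocks in the positions $C<C'$, and zeros elsewhere. Every cycle of nonzero weight lies within one block and has weight at most $1$. So $I\oplus X\oplus X^2\oplus\cdots$ is a normal idempotent with the prescribed poset and diagonal blocks. ∎

## 7. Dimension three and complexity

The *factor rank* of a matrix is the least $k$ such that it is a sum of $k$ matrices of the form $uv$, with $u$ a column and $v$ a row.

**Lemma 8.** *$B\,\mathcal J\,T_h$ if and only if $L(B)$ is a chain of $h+1$ elements and $B$ has factor rank at most $h$.*

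*Proof.* Necessity follows from Lemma 1 and from $B=PT_hQ$.

For sufficiency, identify $L(B)$ with $L=\{0<1<\dots<h\}$. Give row $\nu$ of $T_h$ the label $\nu-1$ and column $\nu$ the label $\nu$. Then $T_h$ is full and $T_h^{[L]}=I_h$. Also $T_h=T_hI_hT_h\preceq I_h$.

By fullness, for each $\nu\ge1$ the matrix $B$ has a row $i_\nu$ labelled $\nu-1$ and a column $j_\nu$ labelled $\nu$. These select from $B^{[L]}$ a diagonal submatrix with positive diagonal. Thus $T_h\preceq I_h\preceq B^{[L]}$.

Now write $B=UV$ with inner dimension $h$. For $\mu<\nu$ we have $B_{i_\nu j_\mu}=0$, so no rank-one term is nonzero at both $(i_\mu,j_\mu)$ and $(i_\nu,j_\nu)$. We can therefore number the terms so that $U_{i_\nu\nu}V_{\nu j_\nu}\ne0$. If $U_{i\nu}\ne0$, then $B_{ij_\nu}\neq0$, so $r_i\le\nu-1$. Dually, $V_{\nu j}\ne0$ implies $c_j\ge\nu$. Hence $B\preceq I_h=T_h^{[L]}$.

Two applications of Lemma 2 give $B\approx T_h$. ∎

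**Proof of Theorem D.** The listed matrices are normal idempotents. Their decorated posets are pairwise non-isomorphic, since the cross-ratio $d^{\pm2}$ determines $d$. So their classes are distinct. The link graph of $T_3$ is a triangle. The column links $(1,2)$ and $(1,3)$ of $E_d$ give parallel edges, and dually for $E_d^{\mathsf T}$. By Theorem B, none of these classes is a $\mathcal D$-class.

Conversely, suppose a $\mathcal J$-class of $M_3(\mathbb T)$ is not a $\mathcal D$-class. By Theorem B, $p=q=3$ and $\Delta$ has a cycle. Let $B=B(N,M)$ be a completion. By fullness, its support contains that of every link matrix.

If there are three blocks, each is $1\times1$, so $\Delta$ has no parallel edges and must be a triangle. Up to permutations, $B$ has the support of $T_3$, and $B\,\mathcal J\,T_3$ by Lemma 8.

Otherwise there are two blocks, joined by parallel edges, and
$$B=\begin{pmatrix}G_1&Z\\0&G_2\end{pmatrix}.$$
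Since $B$ is reduced, $G_1$ is not $1\times2$.

Suppose $G_1$ is $2\times1$, so that $G_2$ is $1\times2$. The rows of $G_1$ are proportional but not redundant, so their labels are incomparable. The rows of $Z$ therefore have incomparable supports, and $Z$ is monomial. But any link matrix would have two nonzero entries in one row or one column of $Z$. This is a contradiction.

Up to transposition, then, $G_1$ is $1\times1$ and $G_2$ is $2\times2$. The parallel edges force both entries of $Z$ to be nonzero. Being connected, $G_2$ has at most one zero entry. If it had one, Lemma 8 would give $B\,\mathcal J\,T_3$, whose core has three blocks. So $G_2$ is positive.

The rows of $G_2$ are not proportional, so it is monomially equivalent to $\left(\begin{smallmatrix}1&d\\d&1\end{smallmatrix}\right)$ for some $0<d<1$. Since $B$ has the same support as $E_d$, their cores are isomorphic, and $B\,\mathcal J\,E_d$. ∎

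**Proof of Theorem E.** In this proof we use max-plus notation.

To certify $A=PBQ$, guess which entries of $P,Q$ are finite, and guess a maximising term for each finite entry of $A$. What remains is a support check and a system of linear equations and inequalities with integer coefficients. Doing this in both directions shows that the problem is in NP.

Shitov [7] proved that it is NP-hard to decide whether a matrix $X$ with finite integer entries has tropical factor rank at most $7$. (His min-plus convention is equivalent to ours by negation, and allowing infinite entries in the factors does not change the rank.) After adding a constant, we may assume the entries of $X$ lie in $[0,w]$. Define a $9\times9$ matrix $Y$ by
$$Y_{ab}=\begin{cases}1& a=1\text{ or }b=9,\\ -w&1<a\le b<9,\\ -\infty&a>b,\end{cases}
\qquad\text{and put}\qquad
B=\begin{pmatrix}\mathbf 0&X\\ Y&\mathbf 0\end{pmatrix}.$$
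Here $\mathbf 0$ denotes a block filled with the real number $0$. The lattice $L(B)$ is a chain of ten elements. By Lemma 8, it suffices to show that $B$ has factor rank at most $9$ exactly when $X$ has factor rank at most $7$.

Suppose $B$ is a sum of nine rank-one terms. Since $Y$ is triangular, its nine diagonal entries are attained by distinct terms. Consider a term $(u_i+v_j)$ attaining $Y_{11}$ or $Y_{99}$, at position $(a,b)$ of $B$. At every position $(i,j)$ of $X$,
$$u_i+v_j=(u_i+v_b)+(u_a+v_j)-(u_a+v_b)\le0+0-1<X_{ij}.$$
So $X$ is the sum of the restrictions of the other seven terms.

Conversely, suppose $X_{ij}=\max_{2\le\nu\le8}(u^\nu_i+v^\nu_j)$. Normalise so that $\max_iu_i^\nu=0$; then $v^\nu_j\le w$. Take the nine rank-one terms with the following column factors $u$ and row factors $v$.

| Term | $u$ on rows of $X$ | $u$ on row $a$ of $Y$ | $v$ on column $b$ of $Y$ | $v$ on columns of $X$ |
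|---|---|---|---|---|
| $1$ | $0$ | $1$ if $a=1$, else $-\infty$ | $0$ | $-1$ |
| $2\le\nu\le8$ | $u^\nu$ | $-w$ if $a\le\nu$, else $-\infty$ | $0$ if $b\ge\nu$, else $-\infty$ | $v^\nu$ |
| $9$ | $-1$ | $0$ | $1$ if $b=9$, else $-\infty$ | $0$ |

Each term is entrywise at most $B$. Terms $1$ and $9$ attain the two blocks $\mathbf 0$, and the first row and last column of $Y$. The middle terms attain $X$ and the remaining finite entries of $Y$. So the nine terms sum to $B$.

Padding $B$ and $T_9$ with $-\infty$ entries to a common square size completes the reduction. ∎

For the matrices in this reduction, the core can be computed and compared with that of $T_9$ in polynomial time once the cuts are known. So, unless $\mathrm P=\mathrm{NP}$, the definition of a cut cannot be replaced by a polynomial-time test.

## References

1. T. Aird, *The Schützenberger groups and maximal subgroups of tropical matrices*, arXiv:2501.09501.
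2. P. Butkovič, H. Schneider and S. Sergeev, *Generators, extremals and bases of max cones*, Linear Algebra Appl. 421 (2007).
3. C. Hollings and M. Kambites, *Tropical matrix duality and Green's $\mathcal D$ relation*, J. London Math. Soc. 86 (2012); arXiv:1010.0130.
4. M. Johnson and M. Kambites, *Multiplicative structure of $2\times2$ tropical matrices*, Linear Algebra Appl. 435 (2011); arXiv:0907.0314.
5. M. Johnson and M. Kambites, *Green's $\mathcal J$-order and the rank of tropical matrices*, J. Pure Appl. Algebra 217 (2013); arXiv:1102.2707.
6. Y. Shitov, *Tropical matrices and group representations*, J. Algebra 370 (2012); arXiv:1203.1522.
7. Y. Shitov, *The complexity of tropical matrix factorization*, Adv. Math. 254 (2014); arXiv:1205.7079.
8. L. Yang, *Regular $\mathcal D$-classes of the semigroup of $n\times n$ tropical matrices*, Turkish J. Math. 42 (2018), 2061–2070.
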